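\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Tt}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Fixed Maxima of Hamiltonian Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that near a fixed maximum of Maslov index $m$, the fixed set of a Hamiltonian loop is cut out by $2m$ equations. The case $m=0$ is Chance's theorem on totally degenerate maxima. We then prove that a closed symplectic manifold carries a nonconstant loop with a fixed global maximum if and only if some spherical class has positive area and positive Chern number. Contrary to earlier statements, such a manifold need not be uniruled, even when the loop is noncontractible and minimizes Hofer length in its homotopy class.
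\end{abstract}

\section{Introduction and Main Results}

This paper concerns loops of Hamiltonian diffeomorphisms whose Hamiltonians are maximal at one and the same point at all times. Circle actions are the basic examples. We ask how degenerate such a maximum can be, and which manifolds carry such a loop.

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension $2n$. A Hamiltonian $H_t$, $t\in[0,1]$, has vector field given by $\om(X_{H_t},\cdot)=dH_t$ and flow $\phi_t$. The flow is a \emph{loop} if $\phi_1=Id$. With these signs, $-\pi\sum w_j|z_j|^2$ generates the rotation $z_j\mapsto e^{2\pi i w_jt}z_j$ of $\C^n$.

\begin{defn}
A point $x_0$ is a \emph{fixed local maximum} if $H_t(x)\le H_t(x_0)$ for all $t$ and all $x$ in some neighborhood of $x_0$. It is a \emph{fixed global maximum} if this holds for all $x\in M$. The set of fixed global maxima is denoted $F_{max}$.
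\end{defn}

\begin{defn}
Let $x_0$ be a fixed local maximum of a loop. Its \emph{index} $m$ is the Maslov index of the loop $D\phi_t(x_0)$, normalized so that the rotation above has index $\sum w_j$. Its \emph{rank} $k$ is the rank of the Hessian of $\overline H=\int_0^1H_t\,dt$ at $x_0$. It is \emph{totally degenerate} if $D\phi_t(x_0)=Id$ for all $t$, in which case $k=m=0$.
\end{defn}

Chance \cite[Theorem 1.3]{Ch} used holomorphic sections to prove that the totally degenerate fixed local maxima of a loop form an open set. We first extend this to maxima of every index and rank.

\begin{thm}\label{local}
Let $x_0$ be a fixed local maximum of a loop, with index $m$ and rank $k$. Then $k\le 2m$. There are a submanifold $N\ni x_0$ of codimension $k$, tangent at $x_0$ to the kernel of the Hessian of $\overline H$, and a smooth map $\psi:N\to\R^{2m-k}$, such that near $x_0$
\[
\{x:\phi_t(x)=x\ \ \forall t\}=\{x:H_t(x)=H_t(x_0)\ \ \forall t\}=\psi^{-1}(0).
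\]
In particular, if $k=2m$ this set is a submanifold of codimension $2m$ along which $\overline H$ is Morse--Bott.
\end{thm}

The case $k=m=0$ is Chance's theorem. Our proof uses no holomorphic curves, and only needs the loop to be defined near $x_0$.

The global question has been studied in terms of uniruledness. Recall that $M$ is \emph{uniruled} if some genus zero Gromov--Witten invariant in a nonzero class, with a point among its constraints, does not vanish. McDuff \cite[Theorem 1.1]{Mc} states that $M$ is uniruled if it has a loop which is an effective circle action near its fixed maximum. From this and work of Slimowitz \cite{Sl}, Chance \cite[Theorem 1.6]{Ch} deduced the same for any nonconstant loop with a fixed global maximum when $\dim M\le4$. Wang and Zhou \cite[Theorem B]{WZ} removed the restriction on the dimension. We find that the actual condition on $M$ is topological, and weaker than uniruledness.

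\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ carries a nonconstant loop with a fixed global maximum.
\item[(b)] There is $A\in\pi_2(M)$ with $\om(A)>0$ and $c_1(A)>0$.
\item[(c)] $M$ carries a contractible loop with exactly one fixed global maximum and exactly one fixed global minimum, near each of which it is a linear circle action with an isolated fixed point.
\end{enumerate}
\end{thm}

Condition (b) also occurs in work of Ginzburg and G\"urel \cite{GG}, as a necessary condition for the existence of a Hamiltonian diffeomorphism with finitely many periodic points. That (b) implies (c) follows from a more precise result.

\begin{thm}\label{realize}
Let $n\ge2$ and let $A\in\pi_2(M)$ have $\kappa=\om(A)>0$. Suppose $c_1(A)=w_1+\dots+w_r$, where $1\le r\le n$, the $w_j$ are positive integers, and $w_1=2$. Let $Z\subset\C^{n-r}$ be any closed set containing $0$. Then there are a contractible loop with $|H_t|\le\kappa$, and Darboux charts centered at two points $x_\pm$, such that:
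\begin{enumerate}
\item[(i)] near $x_\pm$ we have $H_t=\pm\big(\kappa-\pi\sum_{j\le r}w_j|z_j|^2\big)+O(|z|^3)$, with no error term if $Z=\C^{n-r}$;
\item[(ii)] near $x_+$ we have $F_{max}=\{0\}\times Z$;
\item[(iii)] if $r=n$, then $|H_t|<\kappa$ away from $x_\pm$ for every $t$.
\end{enumerate}
\end{thm}

This shows that the last assertion of Theorem \ref{local} needs its hypothesis. On $\C P^r\times\TT^{2n-2r}$, with $w=(2,1,\dots,1)$, we obtain maxima with $k=2m-2$ near which $F_{max}$ is an arbitrary closed subset of $\C^{n-r}$ through $0$.

Now let $M$ be a one point blow up, and let $\Lambda$ be the class of a line in the exceptional divisor, so that $c_1(\Lambda)=n-1$. Theorem \ref{realize} applies with $r=n$ and
\begin{equation}\label{weights}
A=3\Lambda,\ w=(2,1)\ \text{ if }n=2,\qquad A=2\Lambda,\ w=(2,\dots,2,1,1)\ \text{ if }n\ge3.
\end{equation}
Blow ups of tori at points are not uniruled. Indeed, in the K\"ahler model every rational curve lies in an exceptional divisor; see also \cite[Theorem 1.1]{HLR}. We therefore obtain:

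\begin{cor}\label{counter}
For every $n\ge2$, the one point blow up of $\TT^{2n}$ is not uniruled, but carries a loop with a unique fixed global maximum, near which it is an effective circle action.
\end{cor}

Thus the three uniruledness statements quoted above are false as stated; the second and third rest on the first. Our loops are not autonomous, so they do not contradict McDuff's conclusion for genuine Hamiltonian circle actions. We do not try to locate the faulty step in \cite{Mc}. In view of this conflict, here is a counterexample to the statement of Wang and Zhou which can be checked by hand, independently of the rest of the paper.

\begin{example}
Let $S^2\subset\R^3$ be the unit sphere, let $e\in S^2$, and let $B\subset\C^{n-1}$ be a small ball. Choose a smooth $S^2$-valued function $\nu(|y|^2)$ of $y\in B$ which equals $e$ near $0$ and $-e$ near $\p B$. On $S^2\times B$ put
\[
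K(x,y)=2\pi\langle x,e\rangle,\qquad L(x,y)=2\pi\langle x,\nu(|y|^2)\rangle .
\]
Clearly $K$ generates a circle action, and so does $L$. Indeed, the flow of $L$ preserves $|y|$, turns $x$ once about the axis $\nu$ in unit time, and rotates $y$ with angular velocity proportional to $\langle x(t),\nu'\rangle$. The average of $x(t)$ is parallel to $\nu$, hence orthogonal to $\nu'$, so $y$ also returns to its starting point.

The loop $\phi^K_t\circ\phi^L_t$ is generated by $H_t=K+L\circ(\phi^K_t)^{-1}$. This function vanishes near $S^2\times\p B$ and is at most $4\pi$, with equality at $(e,0)$. Rescaling the area of $S^2$ and extending by zero, we get a nonconstant loop with a fixed global maximum on any manifold containing a symplectic sphere with trivial normal bundle. A line in the exceptional divisor of the blow up of $\TT^6$ is such a sphere, since its normal bundle $\mathcal O(1)\oplus\mathcal O(-1)$ has degree zero.
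\end{example}

Finally, recall that the Hofer length of a loop is $\Ll(\phi)=\int_0^1(\max H_t-\min H_t)\,dt$. According to \cite[Theorem 1.7]{Ch} in dimension $4$, and \cite[Theorem C]{WZ} in general, a nontrivial class in $\pi_1(Ham(M,\om))$ can have a representative of minimal length only if $M$ is uniruled. Taking $X$ to be a torus in the next theorem disproves this as well.

\begin{thm}\label{hofer}
Every closed connected symplectic manifold $X$ of dimension at least $4$ has a three point blow up carrying a noncontractible Hamiltonian loop which minimizes Hofer length in its homotopy class.
\end{thm}

Section \ref{semipos} proves Theorem \ref{local}. Section \ref{connections} constructs the loops of Theorem \ref{realize}. Section \ref{fibrations} proves Theorems \ref{main} and \ref{hofer}, and is the only place where the proofs use holomorphic curves.

\section{Semipositive Loops}\label{semipos}

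\subsection{Area and Fourier Modes}
Choose a Darboux chart with $x_0=0\in\C^n$, and put $G_t=H_t(0)-H_t$, so that $G_t\ge0$ near $0$. The linearized loop $A_t=D\phi_t(0)$ is generated by $-\frac12\langle x,Q_tx\rangle$, where $Q_t\ge0$ is the Hessian of $G_t$. Such loops are called semipositive. The space
\[
V=\bigcap_t\ker Q_t=\ker\int_0^1Q_t\,dt
\]
has dimension $2n-k$.

We use the Fourier decomposition of the symplectic area, as in Conley--Zehnder \cite{CZ}. Let $\mathcal H=W^{1,2}(\R/\Z,\C^n)$. A loop $x=\sum_jx_je^{2\pi ijt}$ bounds the area
\[
\Aa(x)=\pi\sum_jj|x_j|^2 .
\]
Let $\Pi_{\ge0}$ and $\Pi_{>0}$ be the projections onto the subspaces $\mathcal H_{\ge0}$ and $\mathcal H_{>0}$ spanned by the modes $j\ge0$ and $j>0$. Since $\phi_0=\phi_1=Id$, the formula $(\Phi x)(t)=\phi_t(x(t))$ defines a smooth map from a neighborhood of $0$ in $\mathcal H$ to $\mathcal H$. Define, near $0$,
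\[
\Tt:\mathcal H_{\ge0}\to\mathcal H_{>0},\qquad\Tt(x)=\Pi_{>0}\Phi x .
\]

\begin{lemma}\label{zeros}
The zeros of $\Tt$ near $0$ are exactly the constant loops at points $x$ with $G_t(x)=0$ for all $t$. The kernel of $D\Tt(0)$ consists of the constant loops in $V$.
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto\phi_t(x)$ pulls $\om$ back to $\om+d\big((G_t\circ\phi_t)\,dt\big)$. Integrating over the surface $(s,t)\mapsto(sx(t),t)$, $s\in[0,1]$, gives
\begin{equation}\label{action}
\Aa(\Phi x)=\Aa(x)+\int_0^1G_t\big((\Phi x)(t)\big)\,dt .
\end{equation}
If $x\in\mathcal H_{\ge0}$ and $\Tt(x)=0$, the left side is nonpositive and both terms on the right are nonnegative. So all three vanish. Then $x$ and $\Phi x$ are constant, they agree at $t=0$, and $G_t(x)=0$ for all $t$. Conversely, a point where every $G_t$ vanishes is a minimum of every $G_t$. It is therefore fixed by the loop, and is a zero of $\Tt$.

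Since $D\Tt(0)x=\Pi_{>0}(A_tx(t))$, the second statement is the first one applied to the linear loop $A_t$.
\end{proof}

\begin{lemma}\label{index}
The operator $D\Tt(0)$ is Fredholm of real index $2n-2m$.
\end{lemma}

\begin{proof}
Write $A_tv=a_tv+b_t\bar v$ with complex matrices $a_t,b_t$. The identity $\om(A_tv,A_tiv)=|v|^2$ reads $|a_tv|^2-|b_t\bar v|^2=|v|^2$, so $a_t$ is invertible. The winding number of $\det a_t$ is $m$, because it is a homotopy invariant and agrees with the Maslov index on unitary loops.

The operator $x\mapsto\Pi_{>0}(b\bar x)$ on $\mathcal H_{\ge0}$ has finite rank when $b$ is a trigonometric polynomial. These are dense in the Banach algebra $W^{1,2}$, so it is compact in general.

It remains to recall the classical index formula for the Toeplitz operator $T_a=\Pi_{\ge0}\,a$ on $\mathcal H_{\ge0}$. The same approximation shows that $T_aT_{a'}-T_{aa'}$ is compact, so $T_a$ is Fredholm. Deforming $a$ through invertible loops to $\mathrm{diag}(e^{2\pi imt},1,\dots,1)$ shows that its real index is $-2m$. Up to a compact operator, $D\Tt(0)$ is $T_a$ followed by the projection $\mathcal H_{\ge0}\to\mathcal H_{>0}$, which has index $2n$.
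\end{proof}

\subsection{Proof of Theorem \ref{local}}
By the two lemmas, the cokernel of $D\Tt(0)$ has dimension
\[
(2n-k)-(2n-2m)=2m-k .
\]
Hence $k\le2m$. Let $\Pi$ be a bounded projection onto the image of $D\Tt(0)$. By the implicit function theorem, $(\Pi\Tt)^{-1}(0)$ is a manifold near $0$, with tangent space $V$. The map $x\mapsto x(0)$ embeds a neighborhood of $0$ in this manifold into $\C^n$. Let $N$ be the image, and let $\psi$ be the map on $N$ induced by $(1-\Pi)\Tt$. It takes values in a space of dimension $2m-k$.

By Lemma \ref{zeros}, $\psi^{-1}(0)$ is the common zero set of the $G_t$, and its points are fixed by the loop. Conversely, a nearby point fixed by the loop is a zero of $\Tt$. This proves the displayed equalities.

If $k=2m$, then $\psi^{-1}(0)=N$. At points of $N$ close to $x_0$, the Hessian of $\overline H$ has rank at least $k$ and vanishes on $TN$. So $\overline H$ is Morse--Bott along $N$. \qed

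\medskip
We shall need the following form of \cite[Corollary 1.4]{Ch}.

\begin{cor}\label{positive}
Every fixed global maximum of a nonconstant loop has index $m\ge1$.
\end{cor}

\begin{proof}
We know that $m\ge0$. The index is locally constant on the closed set $F_{max}$, so the points of index $0$ form a closed set. This set is open in $M$ by Theorem \ref{local}. If it were nonempty it would be all of $M$, and the loop would be constant.
\end{proof}

\section{Connections and Curvature}\label{connections}

\subsection{Loops from Connections}
Let $\sigma$ be a round area form on $S^2$ of total area $1$. Let $p:P\to S^2$ be a fibration, and let $\Om$ be a closed $2$-form on $P$ which is nondegenerate on the fibers. Vectors $\Om$-orthogonal to the fibers are called horizontal. The \emph{curvature} $R_\Om:P\to\R$ is defined by requiring that $\Om=R_\Om\,p^*\sigma$ on horizontal vectors. Adding $c\sigma$ to $\Om$ leaves the horizontal vectors unchanged and adds $c$ to the curvature.

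A $1$-form is \emph{semibasic} if it vanishes on vectors tangent to the fibers. Suppose that locally $\sigma=du\wedge dv$ and $\Om=\om+d(F\,du+G\,dv)$. Then the horizontal lifts of $\p_u,\p_v$ are $\p_u+X_F$ and $\p_v+X_G$, and
\begin{equation}\label{curv}
R_\Om=\p_uG-\p_vF-\{F,G\},\qquad\{F,G\}=\om(X_F,X_G)=dF(X_G).
\end{equation}

Fix polar coordinates $z(s,t)$, $(s,t)\in[0,1]\times\R/\Z$, with $z(0,t)=z_0$, $z(1,t)=-z_0$, and
\[
z^*\sigma=\mu(s)\,dt\wedge ds,\qquad\mu(s)=\tfrac\pi2\sin\pi s .
\]
The next lemma is the standard relation between curvature and holonomy, which Polterovich introduced into Hofer geometry \cite{Po}.

\begin{lemma}\label{holonomy}
Let $\theta$ be a semibasic form on $M\times S^2$ and let $\Om=\om+d\theta$. Let $s\mapsto\Psi(s,t,x)=(g_{s,t}(x),z(s,t))$ be the horizontal lift of the meridian $z(\cdot,t)$ starting at $(x,z_0)$. Then $\phi_t=g_{1,t}^{-1}\circ g_{1,0}$ is a contractible Hamiltonian loop, generated by
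\begin{equation}\label{ham}
H_t(x)=-\int_0^1R_\Om\big(\Psi(s,t,x)\big)\,\mu(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $t$, the path $s\mapsto g_{s,t}$ is the Hamiltonian flow of $\theta(\p_sz)$. So the loops $g_{s,t}^{-1}\circ g_{s,0}$ contract $\phi_t$ in $Ham(M,\om)$.

Let $\Theta=\Psi^*\Om$, and let $\Theta_s$ be its restriction to $\{s\}\times\R/\Z\times M$. Since $\p_s\Psi$ is horizontal, $i_{\p_s}\Theta=-\mu\,(R_\Om\circ\Psi)\,dt$. As $\Theta$ is closed and $\Theta_0=\om$, Cartan's formula gives $\Theta_1=\om+dH_t\wedge dt$. The kernel of this form is spanned by $\p_t+X_{H_t}$. On the other hand, $\Theta_1$ is the pullback of $\om$ under $(t,x)\mapsto g_{1,0}(\phi_t^{-1}(x))$. This map is constant along the curves $t\mapsto(t,\phi_t(y))$, so these curves are tangent to $\p_t+X_{H_t}$.
\end{proof}

\subsection{A Connection Supported Near a Sphere}
By Lemma \ref{holonomy}, we need a connection whose curvature is smallest along a horizontal section. We obtain one by changing the flat connection near the graph of an immersed sphere. Only the graph has to be embedded, so the construction also works in dimension $4$.

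Let $\kappa,r,w_j,Z$ be as in Theorem \ref{realize}, and put $w_j=0$ for $j>r$. Let $\iota:S^2\to M$ be an immersion with $\iota^*\om=-\kappa\sigma$. Orient $S^2$ by $\sigma$, and suppose that $E=\iota^*TM$ has degree $-\sum w_j$.

The line bundle $L_1=\iota_*TS^2$, oriented by $\om$, has degree $-2=-w_1$. Give it the metric and Levi-Civita connection of the round sphere of area $\kappa$. Its symplectic complement has positive rank and is classified by its rank and degree. We may therefore split it as $L_2\oplus\dots\oplus L_n$, where $L_j$ is a Hermitian line bundle of degree $-w_j$. Give $L_j$ a unitary connection whose curvature is a constant multiple of $\sigma$, and trivialize it by a parallel section when $j>r$. Call the resulting connection on $E$ $\nabla$. For $\xi=(\xi_1,\dots,\xi_n)\in E$ write $\xi''=(\xi_{r+1},\dots,\xi_n)\in\C^{n-r}$.

In local unitary frames, $\nabla=d+i\alpha_j$ on $L_j$, with $d\alpha_j=2\pi w_j\sigma$. The minimal coupling form (see \cite{GLS}) is
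\[
\Om_1=d\Big(\tfrac12\sum_j\mathrm{Im}(\bar\xi_j\nabla\xi_j)\Big)=\om_{std}+d\Big(\tfrac12\sum_j|\xi_j|^2\alpha_j\Big).
\]
Its horizontal vectors are those of $\nabla$, and by \eqref{curv} its curvature is
\[
Q(\xi)=\pi\sum_jw_j|\xi_j|^2\ge0 .
\]

By Darboux's theorem with parameters, we may identify a neighborhood of the zero section of $E$ with a neighborhood of the graph $\Gamma=\{(\iota(z),z)\}\subset M\times S^2$. We do this by a fiber preserving map which is symplectic on each fiber, sends the zero section to $\Gamma$, and has fiber derivative the identity there.

\begin{prop}\label{model}
Choose a smooth $f:\C^{n-r}\to[0,1]$ with $f^{-1}(0)=Z$. Any neighborhood of $\Gamma$ supports a semibasic form $\theta$ such that $\Om=\om+d\theta$ has these properties:
\begin{enumerate}
\item $-\kappa\le R_\Om<\kappa$ everywhere. If $r=n$, then $R_\Om=-\kappa$ only on $\Gamma$.
\item Near $\Gamma$ we have $R_\Om=-\kappa+Q(\xi)+\kappa f(\xi'')^2$.
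\item Near $\Gamma$, the horizontal lifts for $\Om$ and for $\nabla$ differ by $O(|\xi|^2)$, and they agree at all points where $f(\xi'')=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\Om_0=\om+\kappa\sigma$ has constant curvature $\kappa$, and its pullback to $\Gamma$ vanishes. So $\Om_0-\Om_1$ is closed, and pulls back to zero both on the fibers and on the zero section. The radial homotopy formula gives a primitive $\theta_0$ of $\Om_0-\Om_1$ near $\Gamma$ which is semibasic and vanishes along $\Gamma$. Evaluating $d\theta_0$ on a vertical vector and a vector tangent to $\Gamma$ determines its linear part:
\[
\theta_0=\ell+q,\qquad\ell_\xi(Y)=\om(\xi,\iota_*Y)\ \text{ for }Y\in TS^2,\qquad q=O(|\xi|^2).
\]

Take local coordinates with $\sigma=du\wedge dv$, and let $\tilde\p_u,\tilde\p_v$ be the horizontal lifts for $\nabla$. For any semibasic form $\vartheta=\vartheta_u\,du+\vartheta_v\,dv$, formula \eqref{curv} gives
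\begin{equation}\label{curv2}
R_{\Om_1+d\vartheta}=Q+\tilde\p_u\vartheta_v-\tilde\p_v\vartheta_u-\{\vartheta_u,\vartheta_v\}.
\end{equation}
Put $a=\iota_*\p_u$ and $b=\iota_*\p_v$. Then $X_{\ell_u}=-a$ and $X_{\ell_v}=-b$. Since the Levi-Civita connection has no torsion,
\begin{equation}\label{ell}
\{\ell_u,\ell_v\}=\om(a,b)=-\kappa,\qquad\tilde\p_u\ell_v-\tilde\p_v\ell_u=\om(\xi,\nabla_ub-\nabla_va)=0 .
\end{equation}

We now cut off $q$ and $\ell$, in that order. Let $\delta>0$ be small. Let $\eta=\eta_0(|\xi|/\delta)$, where $\eta_0$ is a fixed smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Choose a smooth $\chi_0:[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\delta/2,\infty)$, and satisfies $0\le\rho\chi_0'(\rho)\le\frac12$. This is possible because $\int_0d\rho/\rho$ diverges. Put
\[
\chi=\chi_0(|\xi|)+\big(1-\chi_0(|\xi|)\big)f(\xi''),\qquad\theta_1=\chi\ell+\eta q .
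\]
Both $\chi$ and $\eta$ are annihilated by $\tilde\p_u$ and $\tilde\p_v$. We compute the curvature $R$ of $\Om_1+d\theta_1$ in three regions.

For $|\xi|\ge\delta$ we have $\theta_1=\theta_0$, so $R=\kappa$.

For $\delta/2\le|\xi|\le\delta$ we have $\theta_1=\ell+\eta q$. The coefficients of $\eta q$ have horizontal derivatives $O(\delta^2)$ and fiber derivatives $O(\delta)$. By \eqref{curv2} and \eqref{ell}, $R=\kappa+O(\delta)$, uniformly over a finite cover of $S^2$ by charts.

For $|\xi|\le\delta/2$ we have $\theta_1=\chi\ell$, so $R=Q-\{\chi\ell_u,\chi\ell_v\}$. The Leibniz rule gives
\[
\{\chi\ell_u,\chi\ell_v\}=-\kappa\chi^2+\chi\,d\chi(\ell_va-\ell_ub).
\]
Expanding $\xi_1$ in the basis $a,b$ shows that $\ell_va-\ell_ub=-\kappa\xi_1$. Therefore
\begin{equation}\label{key}
R=Q+\kappa\chi\big(\chi+d\chi(\xi_1)\big),\qquad d\chi(\xi_1)=(1-f)\,\chi_0'(|\xi|)\frac{|\xi_1|^2}{|\xi|}\in[0,\tfrac12].
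\end{equation}

Thus $0\le R<2\kappa$ when $\delta$ is small, and $R=0$ exactly where $Q=\chi=0$. Extend $\theta=\theta_1-\theta_0$ by zero to $M\times S^2$. Near $\Gamma$ we have $\Om+\kappa\sigma=\Om_1+d\theta_1$, so $R_\Om=R-\kappa$. Off the support of $\theta$ we have $R_\Om=0$. This proves (1).

Close to $\Gamma$ we have $\chi_0=0$ and $\theta_1=f\ell$, so \eqref{key} gives (2). There the two horizontal lifts of $\p_u$ differ by $X_{f\ell_u}$, and similarly for $\p_v$. Since $f\ge0$, its differential vanishes wherever $f$ does. In particular $f=O(|\xi|^2)$, and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{realize}}
We use Gromov's $h$-principle for isosymplectic immersions (\cite[\S3.4.2]{Gr}, \cite[\S16.4]{EM}) in the following form. Suppose that $\dim M\ge4$, that $g:S^2\to M$ satisfies $g^*[\om]=[\kappa\sigma]$, and that there is a fiberwise symplectic injection $(TS^2,\kappa\sigma)\to g^*TM$. Then $g$ is homotopic to an immersion $\iota$ with $\iota^*\om=\kappa\sigma$. The injection always exists, because a complex bundle of rank at least $2$ over $S^2$ has line subbundles of every degree.

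Let $\iota_-$ be such an immersion in the class $A$. Put $\iota_+(z)=\gamma(\iota_-(-z))$, where $\gamma$ is a Hamiltonian diffeomorphism. Then $\iota_+^*\om=-\kappa\sigma$, and $\iota_+^*TM$ has degree $-c_1(A)$.

We choose $\gamma$ so that the graphs of $\iota_\pm$ are disjoint. To do so, take finitely many functions whose Hamiltonian vector fields span every tangent space of $M$, and let $\gamma$ be the time one map of a small generic linear combination. By parametric transversality, $z\mapsto(\iota_+(z),\iota_-(z))$ is then transverse to the diagonal of $M\times M$. The diagonal has codimension $2n>2$, so it is missed.

Apply Proposition \ref{model} to $(\iota_+,\sigma)$ and to $(\iota_-,-\sigma)$, obtaining forms $\theta_\pm$ with disjoint supports. Replacing $\sigma$ by $-\sigma$ changes the sign of the curvature. So the curvature of $\Om=\om+d(\theta_++\theta_-)$ with respect to $\sigma$ lies in $[-\kappa,\kappa)$ on the support of $\theta_+$, lies in $(-\kappa,\kappa]$ on the support of $\theta_-$, and vanishes elsewhere.

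Let $\phi_t$ be the contractible loop of Lemma \ref{holonomy}. Since $\int\mu=1$, formula \eqref{ham} gives $|H_t|\le\kappa$. It also shows that $H_t(x)=\pm\kappa$ if and only if $R_\Om=\mp\kappa$ along the whole curve $\Psi(\cdot,t,x)$, including its initial point $(x,z_0)$.

Put $x_\pm=\iota_\pm(z_0)$, with the Darboux charts given by the fibers over $z_0$ of the two models. Parallel transport for $\nabla$ preserves $\xi''$ and each $|\xi_j|$. Parts (2) and (3) of Proposition \ref{model} therefore give (i); note that $f=0$ when $Z=\C^{n-r}$. Near the graph of $\iota_+$, the set where $R_\Om=-\kappa$ is
\[
\{\xi_1=\dots=\xi_r=0,\ \xi''\in Z\}.
\]
By part (3), horizontal curves starting in this set near the graph remain in it. This gives (ii). Finally, (iii) follows from part (1). \qed

\section{Hamiltonian Fibrations}\label{fibrations}

\subsection{Sections of Bundles Over $S^2$}
Let $\phi$ be a loop. After reparametrizing, we may assume that $H_t$ is smooth and periodic in $t$. We also normalize $H_t$ to have mean zero. Put
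\[
P_\phi=\big(M\times[0,1]\times\R/\Z\big)/\!\sim,\qquad(x,0,t)\sim(x,0,0),\quad(\phi_t(x),1,t)\sim(x,1,0).
\]
This fibers over $S^2$ by $z(s,t)$. Let $\beta(s)$ be nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. The form
\[
\tau=\om+d\big(\beta(s)H_t\,dt\big)
\]
descends to $P_\phi$, and equals $-\beta'H_t\,dt\wedge ds$ on horizontal vectors. Its class $[\tau]$ is the coupling class, that is, the extension of $[\om]$ with $[\tau]^{n+1}=0$. Let $c_1^{Vert}$ be the first Chern class of the vertical tangent bundle. Each $x\in F_{max}$ gives a horizontal constant section $s_x$, with
\begin{equation}\label{const}
[\tau](s_x)=-\int_0^1H_t(x)\,dt,\qquad c_1^{Vert}(s_x)=-m(x).
\end{equation}

An almost complex structure $J$ on $P_\phi$ is \emph{admissible} if it is $\om$-compatible on the fibers, preserves the horizontal spaces, and makes the projection holomorphic. A \emph{stable section} is a $J$-holomorphic section with finitely many trees of $J$-holomorphic spheres attached in the fibers. The following energy estimate is well known; compare \cite{Se}, \cite{MT} and \cite[Lemma 3.3]{Ch}.

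\begin{lemma}\label{energy}
Let $h(t)\ge\max H_t$ be smooth and periodic. The class $C$ of any stable section satisfies $[\tau](C)+\int_0^1h\,dt\ge0$. If $F_{max}\ne\emptyset$ and $h=\max H_t$, equality holds only for the sections $s_x$, $x\in F_{max}$, with no spheres attached.
\end{lemma}

\begin{proof}
The quantity in question is the integral of $\tau_h=\tau+\beta'h\,dt\wedge ds$. For a vertical vector $Y$ and a horizontal vector $W$,
\[
\tau_h\big(Y+W,J(Y+W)\big)=\om(Y,JY)+\beta'\,(h-H_t)\,(dt\wedge ds)(W,JW)\ge0 .
\]
If the integral is zero, there are no nonconstant spheres and the section is horizontal. As $\p_s$ is horizontal, the $M$ component of the section is then a constant $x$. The second term forces $H_t(x)=h(t)$ for all $t$.
\end{proof}

For a section class $C$ and $a,b\in H_*(M;\Q)$, let $\langle a,b\rangle_C$ be the Gromov--Witten invariant counting stable sections which meet $a$ and $b$ in the fibers over the two poles. We use the following standard facts. They are due to Seidel \cite{Se} and Lalonde--McDuff--Polterovich \cite{LMP}, and for general closed $M$ to McDuff \cite{Mcq}; see also \cite[Chapters 8 and 11]{MS}.
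\begin{enumerate}
\item[(S1)] A homotopy of loops induces an isomorphism of fibrations which preserves $[\tau]$, $c_1^{Vert}$ and the invariants.
\item[(S2)] If $\langle a,b\rangle_C\ne0$, then $\dim a+\dim b=2n-2c_1^{Vert}(C)$. Moreover, for every admissible $J$, any cycle representing $a$ in the fiber over $z_0$ meets a stable section in class $C$.
\item[(S3)] If all stable sections in class $C$ are regular sections with no spheres attached, the invariant is the intersection number of their moduli space with $a\times b$.
\item[(S4)] The invariants are the matrix entries of an automorphism of quantum homology. In particular $\langle pt,b\rangle_C\neq0$ for some $b$ and $C$.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}
Clearly (c) implies (a).

Assume (b). If $n=1$, then $M=S^2$, and the double rotation satisfies (c). If $n\ge2$, replace $A$ by a multiple with $c_1(A)\ge n+1$. Theorem \ref{realize} with $r=n$ then gives (c).

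Assume (a), and let $x_0\in F_{max}$. The loop is nonconstant, so there is a point $y\notin F_{max}$. Choose $b$ and $C$ as in (S4). By (S2) we have $c_1^{Vert}(C)\ge0$, and $C$ is represented by a stable section through the point $y$ of the fiber over $z_0$. This is not one of the equality cases of Lemma \ref{energy}, so $[\tau](C)>[\tau](s_{x_0})$.

By the homotopy sequence of the fibration, any two sections differ in homology by a spherical class of the fiber. The attached spheres also lie in fibers. Hence $C-[s_{x_0}]$ is the image of some $A\in\pi_2(M)$. By \eqref{const} and Corollary \ref{positive},
\[
\om(A)=[\tau](C)-[\tau](s_{x_0})>0,\qquad c_1(A)=c_1^{Vert}(C)+m(x_0)\ge1 .
\]
This proves (b). \qed

\subsection{Proof of Theorem \ref{hofer}}
We borrow from \cite{Mc} the device of blowing up a maximum to make the local action semifree. That a semifree maximum is detected by section invariants is due to Seidel \cite{Se} and McDuff--Tolman \cite{MT}. Noncontractible loops on blow ups were first obtained from spherical classes by K\c edra and McDuff; see \cite{Mcb}.

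Let $M$ be a one point blow up of $X$, and take the loop of Theorem \ref{realize} with the data \eqref{weights}. All the weights are $1$ or $2$, and both values occur. Choose small disjoint balls $B_\pm$ about $x_\pm$ on which
\[
H_t=\pm\Big(\kappa-\pi\sum w_j|z_j|^2\Big),\qquad \pm H_t>0 .
\]
By (iii) and compactness, there is $c\in(0,\kappa)$ with $|H_t|\le\kappa-c$ outside $B_+\cup B_-$.

For small $\epsilon<c$, remove the balls $\{\pi|z|^2<\epsilon\}$ from $B_\pm$ and collapse their boundaries by the Hopf map. This gives a three point blow up $\widetilde M$ of $X$. The loop is unitary on $B_\pm$, so it descends to a loop $\tilde\phi$ on $\widetilde M$, generated by the function induced by $H_t$. On the blow up of $B_+$ this function is
\[
\kappa-\pi|z|^2-\pi\sum_{w_j=2}|z_j|^2,\qquad\pi|z|^2\ge\epsilon .
\]
Its global maximum is therefore $\kappa-\epsilon$. It is attained exactly on the projective subspace $F$ of the exceptional divisor given by $z_j=0$ whenever $w_j=2$. Likewise its minimum is $-\kappa+\epsilon$, so
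\[
\Ll(\tilde\phi)=2(\kappa-\epsilon)>0 .
\]

Near $F$ the loop is a circle action preserving the standard K\"ahler structure of the blow up. For an index $i$ with $w_i=1$, the blow up coordinates $z_i$ and $z_j/z_i$ have weights $1$ and $w_j-1$. So all the weights normal to $F$ equal $1$.

Choose an admissible $J$ on $P_{\tilde\phi}$ which is given by this K\"ahler structure on the fibers near $F\times S^2$. Let $C$ be the class of the sections $s_x$, $x\in F$. By Lemma \ref{energy}, these are the only stable sections in class $C$. Along $s_x$, the vertical linearized operator is the Dolbeault operator of a sum of line bundles of degrees $0$ and $-1$, the trivial summands corresponding to $T_xF$ (compare \cite{MT}). It is surjective, with kernel $T_xF$. By (S3),
\[
\langle[\widetilde M],b\rangle_C=\pm[F]\cdot b .
\]
This is nonzero for some $b$, since $F$ is a closed symplectic submanifold.

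For any loop, write $\Ll^+=\int_0^1\max H_t\,dt$, where $H_t$ is normalized to have mean zero. By \eqref{const}, $[\tau](C)=-\Ll^+(\tilde\phi)$. Let $\phi'$ be homotopic to $\tilde\phi$, with normalized Hamiltonian $H_t'$. By (S1) and (S2), the fibration $P_{\phi'}$ has a stable section in the class corresponding to $C$. Lemma \ref{energy} gives $\int_0^1h\,dt\ge\Ll^+(\tilde\phi)$ for every smooth periodic $h\ge\max H'_t$. Hence $\Ll^+(\phi')\ge\Ll^+(\tilde\phi)$.

The same argument applies to the reversed loops $\tilde\phi_{1-t}$ and $\phi'_{1-t}$, using the exceptional divisor over $x_-$. Adding the two inequalities gives
\[
\Ll(\phi')\ge\Ll(\tilde\phi)>0 .
\]
So $\tilde\phi$ minimizes length in its homotopy class, and this class does not contain the constant loop. \qed

\end{document}
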